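\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Laz}{\operatorname{Laz}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\mucoh}{\mu^{\mathrm{coh}}}
\newcommand{\mutam}{\mu^{\mathrm{Tam}}}
\newcommand{\taucoh}{\tau^{\mathrm{coh}}}
\newcommand{\tautam}{\tau^{\mathrm{Tam}}}

\begin{document}
\title[The cohomological Tamagawa number formula]{A direct proof of the
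cohomological Tamagawa number formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Huber and Kings which expresses
Tamagawa measures by cohomological periods. The integral Lazard isomorphism
is not needed: we obtain the fundamental class of a small open subgroup by
rescaling a single analytic cocycle.
\end{abstract}
\maketitle

\section*{Introduction}
The Tamagawa number of a reductive group $G$ over $\Q$ is assembled from local
volumes, each of them the integral of an invariant form of top degree. Guided
by the conjecture of Bloch and Kato, Huber and Kings \cite{HK} showed that
these volumes are periods. At a prime $p$ the form is a class in Lie algebra
cohomology. Lazard's isomorphism carries it to the cohomology of a compact
open subgroup, where it can be compared with the fundamental class. The
outcome is the formula
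\[ \tautam(G)=c_\Gamma\,\taucoh(G,\Gamma) \]
of \cite{HK} Theorem 1.5.7. Its difficulty lies at the finite places
(loc.~cit.\ Theorem 1.4.1). There the proof rests on the integral Lazard
isomorphism of Huber, Kings and Naumann (\cite{HKN} Theorem 3.1.1), which
requires saturated group rings and enveloping algebras and filtered
resolutions over them. The rational isomorphism has since received simpler
proofs \cite{Le}, \cite{T}, but we know of no other proof of the comparison
of measures.

In this note we prove the local and the global statement directly, see
Theorems \ref{local} and \ref{global}. From Lazard's theory we take only the
two results without which the periods cannot be defined, namely Poincar\'e
duality and the rational comparison isomorphism.

The idea is visible for the multiplicative group. The form $dz/z$ corresponds
to the cocycle $\log(1+t)=t+\cdots$. For large $n$, the first Taylor
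coefficient already shows that $p^{-n}\log$ is integral on $1+p^n\Z_p$ and
non-zero modulo $p$, hence a generator of $H^1$. In dimension $d$ we choose a
cocycle whose Taylor series begins with $t_1\cup\dots\cup t_d$ and divide it
by $p^{nd}$. On the $n$-th congruence subgroup the higher terms disappear
modulo $p$, and what remains is a non-zero cup product of $d$ characters. So
the period is $p^{nd}$ up to a unit, while the volume is $p^{-nd}$. We never
need to know how large $n$ has to be, because a Haar measure is determined by
its value on any one open subgroup. This is what makes an integral comparison
theorem unnecessary. The argument uses neither a $\Z_p$-Lie algebra nor an
algebraic model, and it treats $p=2$ like any other prime.

The definitions, the reduction to one open subgroup, and the real and global
steps are those of \cite{HK}. That Lazard's map is differentiation of cochains
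was proved in \cite{HK2}. The non-vanishing of the cup product is due to
Lazard \cite{L}; we include a proof. Beaudry, Goerss, Hopkins and Stojanoska
\cite{BGHS} use classes of degree one on small subgroups in a similar way to
describe the dualizing module, and Clausen \cite{C} determines the dualizing
sphere by deforming a $p$-adic Lie group to its Lie algebra. What we add is
the observation that rescaling one cocycle computes the period. The second
part of \cite{HK}, on the motives of tori, does not depend on \cite{HKN} and
is not discussed here.

\section{The cohomological measures}

\subsection{Notation}\label{notation}
Throughout, $G$ is a smooth linear group scheme over $\Z$ such that $G_\Q$ is
connected and reductive of dimension $d\geq 1$. The character $\det\Ad$ of
$G_\Q$ is trivial. So left invariant $d$-forms are right invariant, and the
groups of local and adelic points are unimodular.

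We fix compact open subgroups $K_p\subset G(\Q_p)$ with $K_p=G(\Z_p)$ for
almost all $p$, and put
\[ K=\prod_{p<\infty}K_p\subset G(\A_f),\qquad \Gamma=G(\Q)\cap K,\qquad
   Y=G(\A)/G(\Q). \]
As in \cite{HK}, \emph{the space $Y$ is assumed to be compact}. The orbits of
$G(\R)\times K$ on $Y$ are open, hence compact and finite in number. The orbit
of the base point is $Y_1=(G(\R)\times K)/\Gamma$. In particular, the discrete
subgroup $\Gamma$ of $G(\R)$ is cocompact.

If $D$ is a fundamental domain for $\Gamma$ in $G(\R)$, then $D\times K$ is
one in $G(\R)\times K$. Any Haar measure $\mu=\mu_\infty\times\mu_f$ on
$G(\A)$ therefore satisfies
\begin{equation}\label{orbit}
 \mu(Y_1)=\mu_\infty(G(\R)/\Gamma)\,\mu_f(K).
\end{equation}

\begin{defn}\label{index}
The \emph{index} of $Y_1$ in $Y$ is $c_\Gamma=\mu(Y)/\mu(Y_1)$. It does not
depend on $\mu$.
\end{defn}

\begin{rem}
If $G(\Q)K$ is a subgroup of $G(\A_f)$, as it is for tori or under strong
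approximation, then $Y$ is a disjoint union of translates of $Y_1$, and
$c_\Gamma$ is the ordinary index $[G(\A_f):G(\Q)K]$. In general, let $h_i$
represent $K\backslash G(\A_f)/G(\Q)$ and put
$\Gamma_i=G(\Q)\cap h_i^{-1}Kh_i$. Applying \eqref{orbit} to the groups
$h_i^{-1}Kh_i$, which all have the same volume, gives
\[ c_\Gamma=\sum_i\frac{\mu_\infty(G(\R)/\Gamma_i)}{\mu_\infty(G(\R)/\Gamma)}
 =\sum_i\frac{[\Gamma:\Gamma\cap\Gamma_i]}{[\Gamma_i:\Gamma\cap\Gamma_i]}. \]
This is the sense in which the index of \cite{HK} Definition 1.1.3 enters the
proof given there. It need not equal the number of double cosets.
\end{rem}

\subsection{The period at the real place}
Let $\omega\neq0$ be an invariant $d$-form on $G(\R)$. As $\Gamma$ acts freely
by translations, $X=G(\R)/\Gamma$ is a closed manifold. The form $\omega$
descends to $X$, orients it, and defines the measure
$\mutam_\omega=|\omega|$. Integration over simplices gives a class
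$\mathcal S[\omega]\in H^d(X,\R)$.

Let $r$ be the number of components of $X$. The \emph{fundamental class}
$\eta_\Gamma\in H^d(X,\Q)$ is the class with value $1/r$ on each oriented
component. For $r=1$, the case written out in \cite{HK}, it is the Poincar\'e
dual of a point. The group $G(\R)$ preserves $\omega$ and permutes the
components transitively, so $\mathcal S[\omega]$ is a multiple of
$\eta_\Gamma$.

\begin{defn}
Write $\mathcal S[\omega]=\pi(\Gamma,\omega)\,\eta_\Gamma$. We denote by
$\mucoh_\omega$ the invariant measure on $X$ of total mass
$\pi(\Gamma,\omega)$.
\end{defn}

\begin{prop}\label{real}
On $G(\R)/\Gamma$ we have $\mucoh_\omega=\mutam_\omega$.
\end{prop}
\begin{proof}
Evaluating on the cycle $X$ gives $\pi(\Gamma,\omega)=\int_X\omega$. So the
two invariant measures have the same total mass.
\end{proof}

\subsection{The period at a finite place}\label{padic}
Let $\Gh$ be a compact $p$-adic Lie group of dimension $d\geq1$ with
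$\det\Ad=1$, and let $\g$ be its Lie algebra over $\Q_p$. Then
$H^d(\g,\Q_p)=\bigwedge^d\g^\vee$ is the line of invariant $d$-forms. This
setting includes the groups $K_p$. It also includes $H(\Z_p)$ for every smooth
algebraic group scheme $H/\Z_p$ with connected generic fibre, except when
$H^d(\g,\Q_p)=0$, in which case there is no period to define.

Group cohomology is taken with continuous inhomogeneous cochains and trivial
coefficients. The definition of the period depends on the following two
classical results.

\medskip\noindent
\textbf{(A) Poincar\'e duality} (\cite{L} V 2.5.8, \cite{S1}, and \cite{S3}
I \S4.5). A torsion free open subgroup $U\subset\Gh$ is a pro-$p$ Poincar\'e
group of dimension $d$ which acts trivially on its dualizing module. In
particular, $H^d(U,\Z_p)\cong\Z_p$, and corestriction from an open subgroup of
$U$ is an isomorphism on $H^d(-,\Z_p)$.

\medskip\noindent
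\textbf{(B) The rational Lazard isomorphism} (\cite{L} V 2.3.10, 2.4.9,
2.4.10). For every open subgroup $U\subset\Gh$, locally analytic cochains
compute $H^*(U,\Q_p)$, and there is an isomorphism
\[ \Laz:H^d(U,\Q_p)\to H^d(\g,\Q_p), \]
compatible with restriction. It is given by differentiation (\cite{HK2}
Proposition 4.2.4, see also \cite{T} Sections 4 and 5). That is, let
$t_1,\dots,t_d$ be coordinates centred at $e$, let $f(g_1,\dots,g_d)$ be a
locally analytic cocycle, and let $a_{i_1\dots i_d}$ be the coefficient of
$t_{i_1}(g_1)\cdots t_{i_d}(g_d)$ in its Taylor series at $(e,\dots,e)$. Then
\begin{equation}\label{laz}
 \Laz[f]=\sum_{i_1,\dots,i_d}a_{i_1\dots i_d}\,
 (dt_{i_1}\wedge\dots\wedge dt_{i_d})_e .
\end{equation}
Other conventions change this by a sign, which will not matter.

\begin{defn}
Let $U\subset\Gh$ be open and torsion free. A \emph{fundamental class}
$\eta_U$ is a generator of $H^d(U,\Z_p)$. It is a basis of
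$H^d(U,\Q_p)=H^d(U,\Z_p)\otimes\Q_p$. The \emph{period} of an invariant
$d$-form $\omega\neq0$ is defined, up to a unit, by
\[ \Laz^{-1}(\omega)=\pi(U,\omega)\,\eta_U. \]
We denote by $\mucoh_\omega$ the Haar measure on $\Gh$ with
$\mucoh_\omega(U)=|\pi(U,\omega)|_p$.
\end{defn}

The choice of $U$ is irrelevant. Indeed, if $U'\subset U$ is open, then
restriction followed by corestriction is multiplication by $[U:U']$, a power
of $p$. By (A) this gives $|\pi(U',\omega)|_p=|\pi(U,\omega)|_p/[U:U']$.

\section{Comparison with the Tamagawa measure}

\subsection{The local comparison}
We keep the setting of Section \ref{padic}. If
$\omega=\phi\,dt_1\wedge\dots\wedge dt_d$ in a chart, the local Tamagawa
measure $\mutam_\omega$ is $|\phi|_p$ times the Haar measure of $\Q_p^d$ for
which $\Z_p^d$ has volume $1$.

\begin{thm}\label{local}
For every invariant $d$-form $\omega\neq0$, the measures $\mucoh_\omega$ and
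$\mutam_\omega$ on $\Gh$ are equal.
\end{thm}

We first fix coordinates. By \cite{S2} Part II, Chapter IV, \S\S8--9, the
group $\Gh$ has a standard open subgroup $U_1$. This means that there is a
chart $t=(t_1,\dots,t_d)$ from $U_1$ onto $(p\Z_p)^d$ in which multiplication
is given by power series over $\Z_p$,
\begin{equation}\label{law}
 t(gh)=t(g)+t(h)+(\text{terms of degree}\geq2).
\end{equation}
The sets $U_n=t^{-1}((p^n\Z_p)^d)$ are normal subgroups of $U_1$, and by
\eqref{law} the chart induces isomorphisms of groups
\begin{equation}\label{abelian}
 U_n/U_{2n}\cong(p^n\Z_p/p^{2n}\Z_p)^d.
\end{equation}
For $n\geq2$ we have $2n\geq n+2$, so $g\mapsto g^p$ induces an isomorphism
\begin{equation}\label{power}
 U_n/U_{n+1}\cong U_{n+1}/U_{n+2}.
\end{equation}
In particular, the pro-$p$ group $U_2$ is torsion free.

We view the $t_i$ as $1$-cochains on $U_1$, so that
\[ (t_{i_1}\cup\dots\cup t_{i_d})(g_1,\dots,g_d)
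   =t_{i_1}(g_1)\cdots t_{i_d}(g_d). \]
The symbol $O(k)$ stands for a locally analytic cochain whose Taylor series at
$(e,\dots,e)$ has no terms of total degree less than $k$.

The proof of the theorem uses two lemmas. The first is the antisymmetrization
familiar from the Hochschild--Kostant--Rosenberg theorem.

\begin{lemma}\label{leading}
Suppose that $\omega_e=(dt_1\wedge\dots\wedge dt_d)_e$. Then the class
$\Laz^{-1}(\omega)\in H^d(U_1,\Q_p)$ contains a cocycle of the form
\[ f=t_1\cup\dots\cup t_d+O(d+1). \]
\end{lemma}
\begin{proof}
Locally analytic cochains form a cosimplicial vector space. Hence the class
has a locally analytic representative $f$ which is normalized, i.e., vanishes
as soon as one argument is $e$ (\cite{Wb} Theorem 8.3.8). Every monomial of
its Taylor series then involves each of the $d$ arguments, so
\[ f=\sum a_{i_1\dots i_d}\,t_{i_1}\cup\dots\cup t_{i_d}+O(d+1). \]
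The coboundary of a $1$-cochain $b$ is $\delta b(g,h)=b(g)+b(h)-b(gh)$. For
$t_i$ and for the pointwise product $t_it_j$, formula \eqref{law} gives
\[ \delta t_i=O(2),\qquad \delta(t_it_j)=-t_i\cup t_j-t_j\cup t_i+O(3). \]
Apply the Leibniz rule to the $(d-1)$-cochain
$t_{i_1}\cup\dots\cup(t_{i_k}t_{i_{k+1}})\cup\dots\cup t_{i_d}$. The terms in
which $\delta$ falls on a linear factor are $O(d+1)$. The remaining term shows
that, modulo coboundaries and $O(d+1)$, the product
$t_{i_1}\cup\dots\cup t_{i_d}$ changes sign when two neighbouring factors are
exchanged. As $2$ is invertible in $\Q_p$, products with a repeated index are
zero in the same sense. After changing $f$ by a coboundary we therefore have
$f=a\,t_1\cup\dots\cup t_d+O(d+1)$ for some $a\in\Q_p$, and \eqref{laz} gives
$a=1$.
\end{proof}

The second lemma is part of Lazard's computation of cohomology modulo $p$
(\cite{L} V 2.2.6.3 and 2.2.7.2). We give the standard argument with the
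graded group algebra, reduced to what we need.

\begin{lemma}\label{cup}
Let $n\geq2$, and let $x_i:U_n\to\F_p$ be the homomorphism
$p^{-n}t_i\bmod p$. Then the class of $\xi=x_1\cup\dots\cup x_d$ in
$H^d(U_n,\F_p)$ is not zero.
\end{lemma}
\begin{proof}
Choose $u_1,\dots,u_d\in U_n$ dual to $x_1,\dots,x_d$. By \eqref{power}, the
$u_i^{p^j}$ form a basis of $U_{n+j}/U_{n+j+1}$ for all $j\geq0$, and so they
generate $U_{n+j}$ topologically.

Filter $\Lambda_k=\F_p[U_n/U_{n+k}]$ by the powers of its augmentation ideal
$I$, which is nilpotent. The classes $X_i\in I/I^2$ of the $u_i-1$ generate
$\gr\Lambda_k$ and satisfy $X_i^{p^k}=0$. They commute: by \eqref{abelian}
commutators lie in $U_{n+2}$, whose image is generated by the elements
$u_i^{p^2}=1+(u_i-1)^{p^2}$ of $1+I^3$. With $P=\F_p[X_1,\dots,X_d]$ we get a
surjection
\[ P/(X_1^{p^k},\dots,X_d^{p^k})\to\gr\Lambda_k. \]
It is bijective, since both sides have dimension $p^{kd}$. Thus $\gr\Lambda_k$
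agrees with $P$ in degrees less than $p^k$.

A continuous $q$-cochain $U_n^q\to\F_p$ is a linear form on
$\Lambda_k^{\otimes q}$ for large $k$. Let $F_w$ be the subcomplex of cochains
which vanish on $I^{a_1}\otimes\dots\otimes I^{a_q}$ whenever
$a_1+\dots+a_q>w$. Every cochain lies in some $F_w$. By the previous
paragraph, $F_w/F_{w-1}$ is dual to the part of polynomial degree $w$ of the
bar complex $P^{\otimes\bullet}$, which computes
$\Tor^P_\bullet(\F_p,\F_p)$. The Koszul resolution shows that $\Tor_q$ is
concentrated in polynomial degree $q$. For $w>d$ we thus have
$H^{d-1}(F_w/F_{w-1})=0$, and $H^d(F_{w-1})\to H^d(F_w)$ is injective. Hence
$H^d(F_d)$ injects into $H^d(U_n,\F_p)$.

Each $x_i$ is a homomorphism and so vanishes on $I^2$. Therefore $\xi\in F_d$.
Its image in $F_d/F_{d-1}$ takes the value $1$ on the cycle
$\sum_\sigma\sgn(\sigma)\,X_{\sigma(1)}\otimes\dots\otimes X_{\sigma(d)}$ of
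the bar complex. So $\xi$ is not a coboundary in $F_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Replacing $\omega$ by $a\omega$ multiplies both measures by $|a|_p$. We may
thus assume that $\omega=\phi\,dt_1\wedge\dots\wedge dt_d$ on $U_1$ with
$\phi(e)=1$. For large $n$ we have $|\phi|_p=1$ on $U_n$, and so
\[ \mutam_\omega(U_n)=p^{-nd}. \]

Let $f=t_1\cup\dots\cup t_d+R$ be the cocycle of Lemma \ref{leading}. The
Taylor series of $R$ converges to $R$ on $U_m^d$ for some $m$. Its
coefficients of degree $j$ therefore have absolute value at most $Bp^{mj}$ for
a constant $B$, and they vanish for $j\leq d$. On $U_n^d$ with $n\geq m$ this
gives
\[ |p^{-nd}R|_p\leq p^{nd}\,B\,p^{(m-n)(d+1)}=B\,p^{m(d+1)-n}, \]
which is less than $1$ for large $n$. For such $n$, the restriction of
$p^{-nd}f$ to $U_n$ is a cocycle with values in $\Z_p$, and
\[ p^{-nd}f\equiv x_1\cup\dots\cup x_d \pmod p. \]
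By Lemma \ref{cup}, its class in $H^d(U_n,\Z_p)\cong\Z_p$ is not divisible by
$p$. It is therefore a fundamental class $\eta_{U_n}$. Since
$\Laz^{-1}(\omega)=[f]=p^{nd}\eta_{U_n}$ on $U_n$, we obtain
\[ \mucoh_\omega(U_n)=|p^{nd}|_p=p^{-nd}. \]
Two Haar measures which agree on $U_n$ are equal.
\end{proof}

\begin{rem}
Equivalently, for every torsion free open $U\subset\Gh$ the map $\Laz$
identifies $H^d(U,\Z_p)$ with the lattice of forms $\omega$ such that
$\int_U|\omega|_p\leq1$. This contains the case of \cite{HKN} Theorem 3.1.1
which is used in \cite{HK}. We do not reprove that theorem in other degrees or
for other coefficients.
\end{rem}

\subsection{The global comparison}
We return to $G$, $K$ and $\Gamma$ as in Section \ref{notation}. Let
$\omega\neq0$ be an invariant $d$-form defined over $\Q$, or equivalently a
non-zero class in $H^d(\operatorname{Lie}G_\Q,\Q)$. Let $S$ be a finite set of
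places containing $\infty$, outside of which $K_p=G(\Z_p)$ and $G_{\F_p}$ is
connected reductive.

Let $L_S(G,s)=\prod_{p\notin S}E_p(G,s)^{-1}$ be the partial $L$-function of
the motive attached to $G$ by Gross \cite{Gr}, normalized as in \cite{HK}. For
almost all $p$ one has
\begin{equation}\label{euler}
 E_p(G,1)=p^{-d}\,|G(\F_p)|=\mutam_\omega(K_p)
\end{equation}
(\cite{Gr} Section 3, \cite{We} Theorem 2.2.5). As $Y$ is compact, the value
$L_S(G,1)$ is finite and non-zero (\cite{Gr} Section 9). Put
$\lambda_p=E_p(G,1)^{-1}$ for $p\notin S$ and $\lambda_p=1$ for $p\in S$. The
Tamagawa measure on $G(\A)$ is
\[ \mutam=L_S(G,1)^{-1}\,\mutam_{\omega,\infty}\times
   \prod_{p<\infty}\lambda_p\,\mutam_{\omega,p}, \]
and the Tamagawa number is $\tautam(G)=\mutam(Y)$.

\begin{defn}[\cite{HK} Definition 1.5.5]
The \emph{cohomological Tamagawa number} is
\[ \taucoh(G,\Gamma)=L_S(G,1)^{-1}\,\mucoh_\omega(G(\R)/\Gamma)
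   \prod_{p<\infty}\lambda_p\,\mucoh_\omega(K_p). \]
\end{defn}

By Theorem \ref{local} and \eqref{euler}, all but finitely many factors are
equal to $1$.

\begin{thm}[Huber--Kings]\label{global}
For $G$ and $\Gamma$ as in Section \ref{notation},
\[ \tautam(G)=c_\Gamma\,\taucoh(G,\Gamma). \]
In particular, $\taucoh(G,\Gamma)$ depends neither on $\omega$ nor on $S$.
\end{thm}
\begin{proof}
Definition \ref{index} and \eqref{orbit} give
\[ \tautam(G)=c_\Gamma\,\mutam(Y_1)
 =c_\Gamma\,L_S(G,1)^{-1}\,\mutam_\omega(G(\R)/\Gamma)
  \prod_{p<\infty}\lambda_p\,\mutam_\omega(K_p). \]
Now apply Proposition \ref{real} to the real factor, and Theorem \ref{local}
with $\Gh=K_p$ to the factor at $p$.
\end{proof}

\begin{thebibliography}{BGHS}

\bibitem[BGHS]{BGHS} A.~Beaudry, P.~G.~Goerss, M.~J.~Hopkins and
V.~Stojanoska, Dualizing spheres for compact $p$-adic analytic groups and
duality in chromatic homotopy, Invent. Math. 229 (2022); arXiv:2010.09518.

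\bibitem[C]{C} D.~Clausen, Duality and linearization for $p$-adic Lie groups,
arXiv:2506.18174.

\bibitem[Gr]{Gr} B.~H.~Gross, On the motive of a reductive group, Invent.
Math. 130 (1997), 287--313.

\bibitem[HK]{HK} A.~Huber and G.~Kings, A cohomological Tamagawa number
formula, Nagoya Math. J. 202 (2011), 45--75. All references are to the version
of August 2009, arXiv:0908.0996.

\bibitem[HK2]{HK2} A.~Huber and G.~Kings, A $p$-adic analogue of the Borel
regulator and the Bloch--Kato exponential map, J. Inst. Math. Jussieu 10
(2011), 149--190.

\bibitem[HKN]{HKN} A.~Huber, G.~Kings and N.~Naumann, Some complements to the
Lazard isomorphism, Compos. Math. 147 (2011), 235--262.

\bibitem[L]{L} M.~Lazard, Groupes analytiques $p$-adiques, Publ. Math. IH\'ES
26 (1965).

\bibitem[Le]{Le} S.~Lechner, A comparison of locally analytic group cohomology
and Lie algebra cohomology for $p$-adic Lie groups, arXiv:1201.4550.

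\bibitem[S1]{S1} J.-P.~Serre, Sur la dimension cohomologique des groupes
profinis, Topology 3 (1965), 413--420.

\bibitem[S2]{S2} J.-P.~Serre, Lie algebras and Lie groups, 2nd ed., Lecture
Notes in Math. 1500, Springer, 1992.

\bibitem[S3]{S3} J.-P.~Serre, Galois cohomology, Springer, 1997.

\bibitem[T]{T} G.~Tamme, On an analytic version of Lazard's isomorphism,
Algebra Number Theory 9 (2015), 937--956.

\bibitem[Wb]{Wb} C.~A.~Weibel, An introduction to homological algebra,
Cambridge University Press, 1994.

\bibitem[We]{We} A.~Weil, Adeles and algebraic groups, Progress in Math. 23,
Birkh\"auser, 1982.

\end{thebibliography}
\end{document}
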